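\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\hp}{\hat\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Coalescent structure of reducible GW trees]{The coalescent structure of reducible heavy-tailed Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw $k$ particles uniformly from a critical Galton-Watson tree that has survived until a large time $T$. When there is one type and the offspring law has a power tail, Harris, Johnston and Pardo found one limiting genealogy for each index $\alpha\in(1,2]$. We solve the problem for finitely many types, with no irreducibility assumption and with a separate index in each critical class of types. We obtain the survival probability and the limit laws of the population size, and we prove that the genealogy of the sample always converges. For all indices outside finitely many hypersurfaces, the limit belongs to an explicit three-parameter family of universality classes, every member of which occurs. The two new parameters describe mergers at the root and simultaneous multiple mergers at the leaves. On logarithmic time scales, the mergers at the leaves resolve into a Bolthausen-Sznitman coalescent.
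\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multitype Galton-Watson trees and their coalescent processes}

Let $I$ be a finite set of types. A particle of type $i$ lives for an exponential time of rate $r_i>0$ and is then replaced by $L^i_j$ children of type $j$, for each $j\in I$. Particles behave independently, and the offspring vectors $L^i$ have finite means. The expected population evolves according to the matrix
\[
A_{ij}=r_i\big(\E[L^i_j]-\delta_{ij}\big).
\]
We start with one particle of type $o$, from which all types are accessible, and write $Z_T$ for the total number of particles at time $T$.

On the event $\{Z_T\ge k\}$, choose $k$ distinct particles uniformly at time $T$, whatever their types. Let $\pi^{(k,T)}_t$ be the partition of $\{1,\ldots,k\}$ that groups them by their ancestor at time $t$. This process is encoded by the split times $\tau_{ll'}$, where $l\neq l'$ share a block exactly when $t<\tau_{ll'}$. We say that $(\pi^{(k,T)}_{sT})_{s\in[0,1]}$ \emph{converges} if the array $(\tau_{ll'}/T)$ converges in distribution. Limiting split times may equal $0$ or $1$.

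For one type, the limit was found by Harris, Johnston and Roberts \cite{HJR} under finite variance, and by Harris, Johnston and Pardo \cite{HJP} for offspring laws attracted to a stable law of index $\alpha\in(1,2]$. It depends on $\alpha$ alone. It is natural to ask whether types can produce any further universality classes.

If $A$ is irreducible, types average out along each lineage. But mutation and differentiation are often irreversible, and then $A$ is reducible. The mean population can grow polynomially, and each class of types has its own time scale. One class may decide whether the population survives, while a second carries the ancestral lines and a third supplies the sample. We shall see that this produces new classes, and we shall find them for every arrangement of the types.

\subsection{Main results}

Call a communicating class $K$ of $A$ \emph{critical} or \emph{subcritical} according to whether the Perron root of $A$ restricted to $K$ is zero or negative. For critical $K$, let $\varphi_K$ and $\tp_K$ be right and left Perron vectors with $\tp_K\cdot\varphi_K=1$, extended by zero outside $K$. For $u\in[0,1]^I$ put
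\[
D_i(u)=r_i\,\E\Big[\prod_j(1-u_j)^{L^i_j}-1+\sum_jL^i_ju_j\Big].
\]
We assume throughout that every class is critical or subcritical, that the class $O$ of $o$ is critical, and that for each critical class $K$
\begin{equation}\label{H1}\tag{\textbf{H1}}
\tp_K\cdot D(\lambda\varphi_K)\sim c_K\lambda^{\alpha_K}\quad\text{as }\lambda\downarrow0,\qquad c_K>0,\quad \alpha_K\in(1,2].
\end{equation}
This concerns only the children that stay in $K$. It holds with $\alpha_K=2$ if their number has finite variance and can exceed one. Children in other classes need only a first moment. Set $\gamma_K=1/(\alpha_K-1)$.

The critical classes form an acyclic directed graph, in which $K\to K'$ if $K'\ne K$ can be reached from $K$ directly or through subcritical types only. By a \emph{path} we mean a sequence $p=(K_0\to\cdots\to K_n)$, $n\ge0$, whose last class is \emph{terminal}, that is, has no outgoing edge. Along $p$ define
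\begin{equation}\label{path}
\vartheta_n=\gamma_{K_n},\qquad \vartheta_j=\min\Big\{\gamma_{K_j},\frac{\vartheta_{j+1}}{\alpha_{K_j}}\Big\},\qquad
\rho(p)=\gamma_{K_n}\prod_{j<n}\max\Big\{1,\frac{\vartheta_{j+1}-1}{\gamma_{K_j}}\Big\}^{-1},
\end{equation}
and write $\vartheta(p)=\vartheta_0$. Taking extrema over the paths that start at $K$, let
\[
\theta_K=\min_p\vartheta(p),\qquad \rho_K=\max_p\rho(p).
\]
Thus $\theta_K=\min\{\gamma_K,\min_{K\to K'}\theta_{K'}/\alpha_K\}$. We call $K$ \emph{slow} if $\theta_K=\gamma_K$, and \emph{fast} otherwise. An edge $K\to K'$ is \emph{essential} if $\theta_{K'}=\alpha_K\theta_K$. Every fast class has an essential outgoing edge. Finally, let $\theta=\theta_O$ and $\mathcal R=\{\rho_K:K\text{ slow}\}$.

Our first result needs no condition on the graph or on the indices.

\begin{theorem}\label{thm:A}
Assume \eqref{H1} and let $k\ge2$. As $T\to\infty$, the following hold.

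(a) There is $C\in(0,\infty)$ such that $\P(Z_T\ge k)\sim\P(Z_T>0)\sim CT^{-\theta}$.

(b) For each $\rho\in\mathcal R$, the law of $Z_T/T^\rho$ given $\{Z_T>0\}$ converges vaguely on $(0,\infty)$. The masses of these limits add up to one.

(c) Given $\{Z_T\ge k\}$, the process $(\pi^{(k,T)}_{sT})_{s\in[0,1]}$ converges. Its limit is given by \eqref{limitlaw}, and depends on the offspring laws only through the numbers $\alpha_K$, $c_K$ and the matrix $A$.
\end{theorem}

The constants $c_K$ and the entries of $A$ disappear from the limit under the following condition.
\begin{equation}\label{H2}\tag{\textbf{H2}}
\text{Exactly one slow class $K_*$ can be reached from $O$ along essential edges.}
\end{equation}
Here $K_*=O$ is allowed. Under \eqref{H2} we write
\[
\alpha=\alpha_{K_*},\qquad\gamma=\gamma_{K_*},\qquad\rho_*=\rho_{K_*},\qquad \eta=\theta/\gamma\in(0,1],\qquad\sigma=\gamma/\rho_*\in(0,1].
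\]

To describe the limit, consider partitions $\beta_0,\ldots,\beta_m$ of $\{1,\ldots,k\}$, with $m\ge0$. Suppose that $\beta_0$ has $g_0\ge1$ blocks, that $\beta_i$ arises from $\beta_{i-1}$ by breaking one block into $g_i\ge2$ pieces, and that $\beta_m$ has $b$ blocks, of sizes $n_1,\ldots,n_b$. Given $0<t_1<\cdots<t_m<1$, these data define a process which starts from $\beta_0$, jumps to $\beta_i$ at time $t_i$, and breaks into singletons at time $1$. We write $(x)_n=x(x+1)\cdots(x+n-1)$.

\begin{theorem}\label{thm:B}
Assume \eqref{H1} and \eqref{H2}. The limit in Theorem \ref{thm:A}(c) is the process $\nu^{(k;\alpha,\eta,\sigma)}$ for which the data above have probability density, in $t_1,\ldots,t_m$,
\begin{equation}\label{density}
\begin{split}
&\frac{\theta\,\sigma^{b-1}}{(k-1)!}\,(1-\eta)_{g_0-1}\prod_{i=1}^m\alpha\,(2-\alpha)_{g_i-2}\prod_{j=1}^b(1-\sigma)_{n_j-1}\\
&\qquad\times\int_0^1(1-w)^{b-1}w^{m+\theta-1}\prod_{i=1}^m(1-wt_i)^{-g_i}\,\ud w,\qquad\text{where }\theta=\frac{\eta}{\alpha-1}.
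\end{split}
\end{equation}
Moreover, for a constant $C'>0$ and all $y>0$,
\[
\E\big[e^{-yZ_T/T^{\rho_*}}\,\big|\,Z_T>0\big]\longrightarrow1-\big(1+(C'y)^{\sigma(1-\alpha)}\big)^{-\theta}.
\]
\end{theorem}

When $\eta=\sigma=1$, the formula forces $g_0=1$ and $b=k$, and we recover the process $\nu^{(k,\alpha)}$ of \cite{HJP}. This is always the case for irreducible $A$. When $\eta<1$, the tree can split at its root. When $\sigma<1$, several groups of lineages can merge at once at the leaves. As in \cite{HJP}, the integral is a multiple of a Lauricella function, here $F_D^{(m)}(m+\theta;g_1,\ldots,g_m;m+\theta+b;t_1,\ldots,t_m)$.

The next result shows that these processes are exactly the generic universality classes.

\begin{theorem}\label{thm:C}
(a) For a given graph, \eqref{H2} holds for all $(\alpha_K)$ outside a finite union of algebraic hypersurfaces.

(b) Every triple $(\alpha,\eta,\sigma)\in(1,2]\times(0,1]^2$ arises from some tree with finitely many types.

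(c) Different triples give different laws, already for $k=2$.
\end{theorem}

As an example, take three types $1\to2\to3$ with indices $2$, $2$ and $4/3$. The survival probability has order $T^{-1/2}$, a surviving population has order $T^{3/2}$, and the limit is $\nu^{(k;2,1/2,2/3)}$. Two lineages merge at the leaves with probability $1/3$ and at the root with probability $2/9$. In between, all mergers are binary.

New classes appear even without heavy tails. If all indices equal $2$, then the slow classes are the terminal ones and the essential edges follow longest paths. Theorem \ref{thm:B} therefore gives the following.

\begin{corollary}
Suppose that $\alpha_K=2$ for all $K$, and that the longest paths from $O$ contain $n$ classes and all end at the same class. Then the limit is $\nu^{(k;2,2^{1-n},1)}$.
\end{corollary}

\subsection{Logarithmic time scales and the Bolthausen-Sznitman coalescent}\label{sec:BSintro}

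The mergers at the leaves take place on several shorter time scales. To separate them, we add to \eqref{H2} the condition
\begin{equation}\label{H3}\tag{\textbf{H3}}
\begin{gathered}
\text{a unique path $p=(K_0,\ldots,K_n)$ from $K_*$ has $\rho(p)=\rho_*$,}\\
\text{and along it $\vartheta_{j+1}\ne\gamma_{K_j}+1$ for all $j<n$.}
\end{gathered}
\end{equation}
Let $0=j_0<\cdots<j_h=n$ be the positions at which $\vartheta_j=\gamma_{K_j}$. Write $Q_l=K_{j_l}$ and $\gamma_l=\gamma_{Q_l}$, and put
\[
\sigma_l=\frac{\vartheta_{j_{l-1}+1}-1}{\gamma_l}\in(0,1)\quad(1\le l\le h),\qquad S_l=T^{\rho_*\sigma_{l+1}\cdots\sigma_h/\gamma_l}\quad(0\le l\le h).
\]
Then \eqref{path} gives $\sigma=\sigma_1\cdots\sigma_h$ and $T=S_0\gg S_1\gg\cdots\gg S_h\gg S_{h+1}:=1$.

The Bolthausen-Sznitman coalescent $(\Pi(s))_{s\ge0}$ on $\{1,\ldots,k\}$ starts from singletons and has the following transition law \cite{BS,Pit}. Over a time $-\log a$, its $n$ current blocks are grouped according to any given partition of them, with $b$ parts of sizes $n_1,\ldots,n_b$, with probability
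\begin{equation}\label{PD}
\frac{a^{b-1}(b-1)!}{(n-1)!}\prod_{j=1}^b(1-a)_{n_j-1}.
\end{equation}

\begin{theorem}\label{thm:D}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, and choose times $t_l=t_l(T)$ with $S_{l+1}\ll t_l\ll S_l$. Given $\{Z_T\ge k\}$,
\[
\big(\pi^{(k,T)}_{T-t_l}\big)_{0\le l\le h}\Longrightarrow\Big(\Pi\big(-\log(\sigma_{l+1}\cdots\sigma_h)\big)\Big)_{0\le l\le h}.
\]
For a given graph, \eqref{H3} also holds outside a finite union of algebraic hypersurfaces.
\end{theorem}

This coalescent is usually associated with selection or with the boundary index $\alpha=1$. Here no class is supercritical and every index exceeds one.

\subsection{Outline of proofs}

We mark each particle at time $T$ with probability $\lambda$, and recover a uniform sample by integrating over $\lambda$. The probability of seeing a mark solves the backward equation, which we reduce to one scalar equation for each critical class.

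The main difficulty is that $\lambda$ acts on the scale $T$ only after passing through a cascade of shorter scales. We control the whole cascade by functions that are piecewise monomial in $(t,\lambda)$. We then show that, on the scale $T$, it leaves one number for each slow class, and that this number is asymptotic to a power of $\lambda$. Finitely many ranges of $\lambda$ contribute to the sample, and their contributions telescope to the survival probability.

\subsection{Further discussion of related work}

Survival and population size for reducible critical processes with finite variance were studied by Ogura \cite{Og} and by Foster and Ney \cite{FN1,FN2}. Two types with infinite variance were treated by Zubkov \cite{Zu} and by Vatutin and Sagitov \cite{VS}, and the competition between two time scales already appears there. The closest genealogical results concern reduced processes: see Vatutin \cite{Va} for chains of types with finite variance, and Smadi and Vatutin \cite{SV} for two types with possibly infinite variance. These works also exhibit branching at the root. We know of no earlier treatment of general graphs with heavy tails, even for Theorem \ref{thm:A}(a), nor of the laws \eqref{density} with $(\eta,\sigma)\ne(1,1)$.

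Exact formulae for multitype samples are given by Angtuncio Hern\'andez, Pardo and Harris \cite{APH}, who list the heavy-tailed limit as work in progress. Recent limit theorems for general type spaces \cite{CKM,FST,HP} work with a mean semigroup that converges to a rank-one limit. This fails as soon as one critical class leads to another.

Several ingredients are borrowed. The integration over $\lambda$ is the device of Johnston \cite{J}, Lambert \cite{La} and Johnston and Lambert \cite{JL}. The marked trees are relatives of Yakymiv's reduced processes \cite{Ya}. The link between composed stable exponents and the Bolthausen-Sznitman coalescent is due to Bertoin and Le Gall \cite{BLG}.

In one respect we assume more than \cite{HJP}: condition \eqref{H1} has no slowly varying factor, and we do not treat such factors here. When \eqref{H2} fails, our limit is expressed through a triangular differential system instead of a closed density. Section \ref{sec:res} solves an example.

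\subsection{Overview}

Section \ref{sec:red} reduces the backward equation to a triangular system. Section \ref{sec:scales} finds its asymptotics on all scales. Theorem \ref{thm:A} is proved in Section \ref{sec:sample}, and the remaining theorems in Section \ref{sec:limits}.

\section{Generating functions and reduction to the classes}\label{sec:red}

\subsection{Notation}

For $z\in[0,1]^I$, mark each particle of type $j$ alive at time $t$ independently with probability $z_j$. Let $U_t(z)_i$ be the probability, starting from type $i$, of at least one mark. Then $(U_t)$ is a monotone semigroup, and $u(t)=U_t(z)$ satisfies
\begin{equation}\label{backward}
u'=Au-D(u).
\end{equation}
We call any such $u$ a \emph{solution}. Every solution satisfies $u_i'\ge-r_iu_i$ and lies below the vector of survival probabilities $q(t)=U_t(\one)$. Differentiating $D$ and using dominated convergence gives
\begin{equation}\label{grad}
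0\le\partial_jD_i(u)\le\varepsilon(|u|)\,r_i\E[L^i_j],
\end{equation}
for a bounded function with $\varepsilon(x)\downarrow0$ as $x\downarrow0$. Constants $C$ and $c'$ may change from line to line, and $f\asymp g$ means $c'g\le f\le Cg$.

Let $\cS$ be the set of subcritical types, and choose $\kappa>0$ with $\|e^{tA_{\cS\cS}}\|\le Ce^{-2\kappa t}$. For critical $K$, let $\hp_K$ equal $\tp_K$ on $K$, equal $\tp_KA_{K\cS}(-A_{\cS\cS})^{-1}$ on $\cS$, and vanish elsewhere. It is positive on the set $\cS_K$ of subcritical types reached from $K$ through subcritical types, and zero on the rest of $\cS$. No type in $\cS_K$ leads back to $K$. Hence the row vector $\hp_KA$ vanishes on $K\cup\cS$ and is non-negative elsewhere. Put
\[
\mu_{KK'}=\hp_KA\varphi_{K'},\qquad d_K=\hp_K\cdot\one,
\]
so that $\mu_{KK'}>0$ exactly when $K\to K'$. From now on $K$ and $K'$ denote critical classes, unless stated otherwise.

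\subsection{One equation for each class}

\begin{lemma}\label{lem:shape}
We have $q(t)\to0$. If $i$ is accessible from $K$, then uniformly over all solutions
\[
u_i(t)=\big(\varphi_K(i)+o(1)\big)\,\hp_K\cdot u(t)\qquad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
The limit $q(\infty)$ is a stationary solution. If it is non-zero, take a class $K$ on which it is positive and downstream of which it vanishes. Multiplying $Aq(\infty)=D(q(\infty))$ by the left Perron vector of $K$ shows that $K$ is critical and $\tp_K\cdot D(q(\infty))=0$. This contradicts \eqref{H1}.

For the second claim, restrict to the types accessible from $K$. Take non-zero solutions $u^n$ and times $t_n\to\infty$. Since $|u'|\le C|u|$, the functions $s\mapsto u^n(t_n+s)/|u^n(t_n)|$ converge locally uniformly along a subsequence. By \eqref{grad} and $q\to0$, the limit $w\ge0$ solves $w'=Aw$ on all of $\mathbb R$, and $|w(0)|=1$.

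Suppose $w$ does not vanish outside $K$. Choose a class $K'\ne K$, critical or not, on which $w$ is non-zero and downstream of which it vanishes. The Perron root of $K'$ is at most zero, so the size of $w$ on $K'$ is bounded below for $s\le0$. Since $w(s+1)=e^Aw(s)$ and $K'$ is accessible from $K$, we get
\[
\tp_K\cdot w(s+1)\ge\tp_K\cdot w(s)+c'\qquad(s\le0).
\]
This makes $\tp_K\cdot w(s)$ negative as $s\to-\infty$, which is impossible.

So $w$ lives on $K$. Then $\tp_K\cdot w$ is constant and $w$ is bounded. Letting $s\to\infty$ in $w(0)=e^{sA_{KK}}w(-s)$, the Perron-Frobenius theorem shows that $w(0)$ is a multiple of $\varphi_K$.
\end{proof}

\begin{lemma}\label{lem:ode}
To each solution one can attach functions $a_K\asymp\hp_K\cdot u$ with the following properties, uniformly over solutions. We have $a_K(t)=(1+o(1))\hp_K\cdot u(t)$ as $t\to\infty$, and also, uniformly in $t$, as $u(0)\to0$. Moreover, as $t\to\infty$,
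\begin{equation}\label{ode}
a_K'=-(c_K+o(1))\,a_K^{\alpha_K}+f_K,\qquad f_K=(1+o(1))\sum_{K\to K'}\mu_{KK'}a_{K'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_K=\hp_K\cdot u$, and let $u|_K$ denote $u$ set to zero outside $K$. By \eqref{backward} and \eqref{grad},
\[
y_K'=\hp_KAu-\tp_K\cdot D(u|_K)-R,\qquad0\le R\le C\varepsilon(|u|)\Big(\sum_{j\in\cS_K}u_j+\sum_{K\to K'}y_{K'}\Big).
\]
By Lemma \ref{lem:shape}, the first term is $(1+o(1))\sum\mu_{KK'}y_{K'}$. Since $D$ is increasing, the same lemma and \eqref{H1} give $\tp_K\cdot D(u|_K)=(c_K+o(1))y_K^{\alpha_K}$.

It remains to bound $R$. We always have $y_K'\ge-Cy_K$, and Lemma \ref{lem:shape} gives $y_K'\ge-o(1)y_K$. So $y_K(s)\le Ce^{\kappa(t-s)}y_K(t)$ for $s\le t$, and likewise for each $K'$. Variation of constants in $u'\le Au$ now gives
\begin{align*}
\sum_{j\in\cS_K}u_j(t)&\le Ce^{-2\kappa t}y_K(0)+C\sum_{K\to K'}\int_0^te^{-2\kappa(t-s)}y_{K'}(s)\,\ud s\\
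&\le Ce^{-\kappa t}y_K(t)+C\sum_{K\to K'}y_{K'}(t).
\end{align*}
Thus $R=\delta(t)y_K+o(1)\sum y_{K'}$, where $0\le\delta(t)\le C\varepsilon(|u(t)|)e^{-\kappa t}$. The functions $a_K(t)=y_K(t)\exp(-\int_t^\infty\delta)$ have the stated properties.
\end{proof}

Fix $t_*\ge1$ such that, for $t\ge t_*$, both $o(1)$ terms in \eqref{ode} change the quantities they multiply or perturb by at most a factor of two. Define
\[
J_K(t)=a_K(t_*)+\int_{t_*}^tf_K(s)\,\ud s.
\]

We shall twice need to restart a solution. Suppose that $z\le u(t)$ for a solution $u$, and that $t\to\infty$. The solution started from $z$ stays below $u(t+\cdot)$. By Lemma \ref{lem:shape}, its component along $\hp_K$ has derivative $o(\hp_K\cdot u(t))$ on $[0,t_*]$. The restarted solution therefore satisfies
\begin{equation}\label{restart}
a_K(t_*)=\hp_K\cdot z+o\big(\hp_K\cdot u(t)\big).
\end{equation}

\subsection{The scalar equation}

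In this subsection $a\ge0$ solves
\begin{equation}\label{scalar}
a'=-c(t)a^\alpha+f(t)\quad(t\ge t_*),\qquad c/2\le c(t)\le2c,\quad f\ge0.
\end{equation}
We write $\gamma=1/(\alpha-1)$ and $J(t)=a(t_*)+\int_{t_*}^tf$. Note that $\alpha\gamma=\gamma+1$.

\begin{lemma}\label{lem:bounds}
For $t_*\le s<t$ and $H=a(s)+\int_s^tf$,
\begin{gather}
H-2c(t-s)H^\alpha\le a(t)\le H,\label{b1}\\
c'\min\{H,(t-s)^{-\gamma}\}\le a(t)\le C(t-s)^{-\gamma}+\int_s^tf.\label{b2}
\end{gather}
If $t\ge2t_*$ and $f(s)\asymp f(t)$ for $t/2\le s\le t$, then
\begin{equation}\label{b3}
a(t)\asymp\min\big\{J(t),\max\{t^{-\gamma},f(t)^{1/\alpha}\}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{b1} follow from $a\le H$ on $[s,t]$. For the lower bound in \eqref{b2}, scale down $a(s)$ and $f$, which only decreases $a(t)$, until $2c(t-s)H^{\alpha-1}\le1/2$. Then apply \eqref{b1}. For the upper bound, note that $y=a-\int_s^\cdot f$ satisfies $y'\le-(c/2)y_+^\alpha$.

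The upper bound in \eqref{b3} follows from $a\le J$ and from \eqref{b2} with $t-s=\min\{t/2,f(t)^{-1/(\gamma+1)}\}$. The same $s$ gives the lower bound when $f(t)\ge(t/2)^{-\gamma-1}$. Otherwise $f(t)^{1/\alpha}\le Ct^{-\gamma}$, and we take $s=t_*$.
\end{proof}

\begin{lemma}\label{lem:limits}
For each $T$ let $a$ solve an equation \eqref{scalar}, and suppose that $c(sT)\to c$ as $T\to\infty$. Here and below, convergence is locally uniform in $s>0$, and $F$ is continuous.

(i) If $f(sT)/f_T\to F(s)$ for numbers $f_T\gg T^{-\gamma-1}$, then $a(sT)/f_T^{1/\alpha}\to(F(s)/c)^{1/\alpha}$.

(ii) If $T^\gamma J(sT)\to0$, then $a(sT)\sim J(sT)$.

(iii) If $T^{\gamma+1}f(sT)\to F(s)$ and $T^\gamma J(sT)\to\mathcal J(s)\in[0,\infty]$, then $T^\gamma a(sT)\to x(s)$. Here $x$ is the unique non-negative solution on $(0,\infty)$ of
\[
x'=-cx^\alpha+F,\qquad x(0+)=\mathcal J(0+).
\]
\end{lemma}

\begin{proof}
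For (i), measure $a$ in units of $f_T^{1/\alpha}$ and time in units of $f_T^{-1/(\gamma+1)}=o(T)$. Over an arbitrarily long interval ending at $sT$, the equation becomes $y'=-(c+o(1))y^\alpha+F(s)+o(1)$. Its solutions approach the equilibrium uniformly in the initial value, by \eqref{b2}. Part (ii) follows from \eqref{b1}.

For (iii), the upper bound in \eqref{b2} gives compactness, and every limit solves the equation. If $\mathcal J$ is finite, then \eqref{b1} gives $x(0+)=\mathcal J(0+)$. Uniqueness holds because the distance between two solutions cannot increase.

If $\mathcal J=\infty$, then \eqref{b2} gives $x(0+)=\infty$. Let $x\ge\tilde x$ be two such solutions and put $e=x-\tilde x$. From $e'\le-ce^\alpha$ we get $e(s)\le Cs^{-\gamma}$. Also $\tilde x(s)\ge(cs/\gamma)^{-\gamma}$, so that
\[
e'\le-c\alpha\tilde x^{\alpha-1}e\le-(\gamma+1)e/s.
\]
Hence $e(s)\le e(\epsilon)(\epsilon/s)^{\gamma+1}$, which tends to zero with $\epsilon$.
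\end{proof}

\section{Asymptotics on all time scales}\label{sec:scales}

For the solution started from $\lambda\one$, $0<\lambda\le1$, we write $u(t,\lambda)$, $a_K(t,\lambda)$, and so on. Thus $u_i(t,\lambda)=\E_i[1-(1-\lambda)^{Z_t}]$. All inductions over classes start from the terminal classes and move upstream.

\subsection{Orders of magnitude}

For $t\ge1$ define recursively
\begin{equation}\label{M}
\begin{gathered}
M_K^+=\max_{K\to K'}M_{K'},\qquad N_K(t,\lambda)=\max\Big\{\lambda,\sup_{1\le s\le t}sM_K^+(s,\lambda)\Big\},\\
M_K=\min\big\{N_K,\max\{t^{-\gamma_K},(M_K^+)^{1/\alpha_K}\}\big\},
\end{gathered}
\end{equation}
with $M_K^+=0$ for terminal $K$. Each of these functions is continuous, and equals a monomial in $t$ and $\lambda$ on each of finitely many sectors $\lambda^{-\tau}\le t\le\lambda^{-\tau'}$. Let $M_p$ be the function given by the same recursion when the graph consists only of the path $p$. For slow $K$ put $\sigma_K=\gamma_K/\rho_K$.

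\begin{lemma}\label{lem:M}
We have $M_K=\max_pM_p$, over the paths from $K$. The function $M_p(\cdot,\lambda)$ starts from $\lambda$, is non-decreasing up to time $\lambda^{-1/\rho(p)}$, and equals $t^{-\vartheta(p)}$ afterwards. In particular $M_K\le t^{-\theta_K}$, and $N_K(\infty,\lambda)=\lambda^{\sigma_K}$ for slow $K$.
\end{lemma}

\begin{proof}
Since $N_K\ge tM_K^+$, the last formula in \eqref{M} can be written as
\begin{equation}\label{M2}
M_K=\begin{cases}(M_K^+)^{1/\alpha_K}&\text{if }M_K^+\ge t^{-\gamma_K-1},\\ \min\{N_K,t^{-\gamma_K}\}&\text{otherwise.}\end{cases}
\end{equation}
This shows that the recursion commutes with maxima, which is the first claim.

For a path with one class, $M_p=\min\{\lambda,t^{-\gamma_K}\}$. Now let $p$ consist of $K$ followed by $p'$, and put $S=\lambda^{-1/\rho(p')}$ and $\vartheta'=\vartheta(p')$. For $t\le S$ we have $M_p=\min\{tM_{p'},M_{p'}^{1/\alpha_K}\}$, which is non-decreasing. For $t\ge S$ there are two cases. If $\vartheta'<\gamma_K+1$, then $M_p=t^{-\vartheta'/\alpha_K}$. Otherwise $M_p=\min\{S^{1-\vartheta'},t^{-\gamma_K}\}$, which is constant until time $S^{(\vartheta'-1)/\gamma_K}$. This is the recursion \eqref{path}.

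If $K$ is slow, the second case holds for every $p$, and $\sup_ttM_{p'}=S^{1-\vartheta'}=\lambda^{\gamma_K/\rho(p)}$. Maximising over $p$ gives the last claim.
\end{proof}

We record a consequence. On a sector where $M_K^+$ decreases in $t$, it does not depend on $\lambda$. So if the monomial $tM_K^+$ is constant in $t$ on a sector, it equals $1$ there.

\begin{lemma}\label{lem:order}
Uniformly in $t\ge t_*$ and $0<\lambda\le1$, we have $a_K(t,\lambda)\asymp M_K(t,\lambda)$.
\end{lemma}

\begin{proof}
For $t\le2t_*$ both sides are of order $\lambda$. By induction $f_K\asymp M_K^+$, so \eqref{b3} applies for $t\ge2t_*$. Clearly $J_K\ge c'N_K$. The integral of a monomial over an interval is bounded by a multiple of the largest value of $t$ times that monomial, unless this product is constant. Hence $J_K\le CN_K$ unless $N_K\ge1$. In that case neither $J_K$ nor $N_K$ affects the order of the minimum in \eqref{b3} or \eqref{M}.
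\end{proof}

\subsection{Exact asymptotics}

If $K$ is slow, then $f_K\le Ct^{-\gamma_K-1}$, and so
\[
B_K(\lambda):=J_K(\infty,\lambda)
\]
is finite. This is the number that summarises the shorter scales.

\begin{lemma}\label{lem:exact}
For every $K$ and $\tau>0$, the ratio $a_K(s\lambda^{-\tau},\lambda)/M_K(\lambda^{-\tau},\lambda)$ converges to a positive continuous function of $s$ as $\lambda\to0$. For slow $K$,
\begin{equation}\label{B}
B_K(\lambda)\sim\omega_K\lambda^{\sigma_K},\qquad\omega_K\in(0,\infty).
\end{equation}
All these limits are determined by the numbers $\alpha_K,c_K,d_K,\mu_{KK'}$.
\end{lemma}

\begin{proof}
Put $T=\lambda^{-\tau}$. The quantities $M_K$, $M_K^+$ and $N_K$ at $(T,\lambda)$ are powers of $\lambda$, so the ratio of any two is equal to $1$ or tends to $0$ or $\infty$. By induction, $f_K(sT,\lambda)/M_K^+(T,\lambda)$ has a positive continuous limit for non-terminal $K$, for every $\tau>0$.

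We claim that if $N_K(T,\lambda)\to0$, then $J_K(sT,\lambda)/N_K(T,\lambda)$ has a positive limit. For terminal $K$, this holds because $J_K=a_K(t_*,\lambda)\sim d_K\lambda$, by \eqref{grad} and Lemma \ref{lem:ode}.

For non-terminal $K$, the function $tM_K^+$ has no constant piece before time $sT$. It attains its maximum over $[1,T]$ at finitely many times $\lambda^{-\tau'}$, and decays polynomially away from them. Each $\tau'$ is positive and the maximum is much larger than $\lambda$, because $M_K^+\ge\lambda$ on the first sector. Thus $a_K(t_*,\lambda)$ is negligible. Up to an arbitrarily small proportion, $\int^{sT}f_K$ comes from the intervals $[\epsilon\lambda^{-\tau'},\epsilon^{-1}\lambda^{-\tau'}]\cap[0,sT]$, and on each of them the induction hypothesis gives a limit. This proves the claim. For slow $K$, the same argument on $[t_*,\infty)$ proves \eqref{B}.

Now apply Lemma \ref{lem:limits}. If $M_K^+(T,\lambda)\gg T^{-\gamma_K-1}$, use part (i). If not, use part (ii) when $N_K(T,\lambda)\ll T^{-\gamma_K}$, and part (iii) otherwise. In part (iii), $\mathcal J$ is given by the claim when $N_K=T^{-\gamma_K}$, and is infinite when $N_K\gg T^{-\gamma_K}$. In each case the normalisation is $M_K(T,\lambda)$, by \eqref{M2}, and the limit is positive.
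\end{proof}

\subsection{The macroscopic flow}

Consider the following triangular system on $s>0$:
\begin{equation}\label{system}
F_K=\sum_{K\to K'\text{ essential}}\mu_{KK'}x_{K'},\qquad
\begin{cases}x_K'=-c_Kx_K^{\alpha_K}+F_K,&K\text{ slow},\\ c_Kx_K^{\alpha_K}=F_K,&K\text{ fast}.\end{cases}
\end{equation}
A solution is determined by its initial values on the slow classes. We write $\Phi_s(\xi)$ for the solution with finite initial values $\xi$.

\begin{lemma}\label{lem:entrance}
Let $T\to\infty$, and let $\lambda=\lambda_T$ be such that $T^{\gamma_K}B_K(\lambda)\to\chi_K\in[0,\infty]$ for each slow $K$. Then for every $K$ and $i\in K$,
\[
T^{\theta_K}u_i(sT,\lambda)\longrightarrow\varphi_K(i)\,x_K(s).
\]
Here $x$ solves \eqref{system} with $x_K(0+)=\chi_K-\int_0^\infty F_K$ for slow $K$, read as $\infty$ when $\chi_K=\infty$. In particular, $x$ depends on $\lambda_T$ only through $\chi$.
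\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape} it suffices to treat $a_K$. By induction, $T^{\alpha_K\theta_K}f_K(sT)\to F_K(s)$, since an inessential edge has $\theta_{K'}>\alpha_K\theta_K$. For fast $K$, apply Lemma \ref{lem:limits}(i). For slow $K$, dominated convergence gives
\[
T^{\gamma_K}J_K(sT)=T^{\gamma_K}B_K-T^{\gamma_K}\int_{sT}^\infty f_K\longrightarrow\chi_K-\int_s^\infty F_K,
\]
and we apply Lemma \ref{lem:limits}(iii).
\end{proof}

Take $\lambda=1$, so that every $\chi_K$ is infinite. The solution is then $x_K(s)=C_Ks^{-\theta_K}$, where $C_K$ is the positive root of
\[
c_KC_K^{\alpha_K}=\gamma_KC_K\one_{\{K\text{ slow}\}}+\sum_{K\to K'\text{ essential}}\mu_{KK'}C_{K'}.
\]
We conclude that
\begin{equation}\label{kolm}
q_i(T)\sim\varphi_K(i)\,C_K\,T^{-\theta_K}\qquad(i\in K).
\end{equation}

\begin{lemma}\label{lem:bulk}
Let $z=z^T\le q(\epsilon T)$ for some $\epsilon>0$. Suppose that $T^{\theta_K}\hp_K\cdot z\to\xi_K$ for each slow $K$. Then $T^{\theta_K}U_{sT}(z)_i\to\varphi_K(i)\Phi_s(\xi)_K$ for every $K$ and $i\in K$.
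\end{lemma}

\begin{proof}
The induction is the same as in Lemma \ref{lem:entrance}. For slow $K$, the bound $U_t(z)\le q(\epsilon T+t)$ makes $T^{\gamma_K+1}f_K$ bounded. Together with \eqref{restart}, this gives $T^{\gamma_K}J_K(sT)\to\xi_K+\int_0^sF_K$.
\end{proof}

\section{Uniform sampling}\label{sec:sample}

\subsection{The tree of marked particles}

Fix $\rho\in\mathcal R$ and $y>0$, and mark each particle at time $T$ with probability $\lambda=yT^{-\rho}$. By \eqref{B}, Lemma \ref{lem:entrance} applies with
\begin{equation}\label{chi}
\chi_K=\infty\ \text{ if }\rho_K>\rho,\qquad\chi_K=\omega_Ky^{\sigma_K}\ \text{ if }\rho_K=\rho,\qquad\chi_K=0\ \text{ if }\rho_K<\rho.
\end{equation}
Denote the limit by $x^{\rho,y}$, and put $G_\rho(y)=x_O^{\rho,y}(1)$.

Fix $0=s_0<s_1<\cdots<s_n<1$. To a particle alive at time $s_jT$ we attach an unordered rooted tree $\mathfrak t_j$, without types. Its root is that particle. Its next generations are the descendants at times $s_{j+1}T,\ldots,s_nT$ that have a marked descendant. Its last generation consists of the marked descendants themselves. If there are none, $\mathfrak t_j$ is empty.

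\begin{lemma}\label{lem:tree}
For each finite non-empty tree $\bt$ there are numbers $\Lambda^j_K(\bt)$ such that, for an ancestor of type $i\in K$,
\[
T^{\theta_K}\P_i(\mathfrak t_j=\bt)\longrightarrow\varphi_K(i)\Lambda_K^j(\bt).
\]
With $x=x^{\rho,y}$, they are determined by
\begin{align}
\sum_\bt\Lambda^n_K(\bt)\,\zeta^{\#\bt}&=x_K(1-s_n)-x_K^{\rho,y(1-\zeta)}(1-s_n),\label{rec1}\\
\sum_\bt\Lambda^j_K(\bt)\prod_{\bt'}g(\bt')&=x_K(1-s_j)-\Phi_{s_{j+1}-s_j}\Big(x(1-s_{j+1})-\sum_{\bt'}g(\bt')\Lambda^{j+1}(\bt')\Big)_K.\label{rec2}
\end{align}
Here $0\le\zeta<1$, $\#\bt$ is the number of leaves, and $g$ is any finitely supported function with values in $[0,1]$. The product runs over the subtrees of the children of the root of $\bt$.
\end{lemma}

\begin{proof}
For $j=n$, the generating function of the number of marks, restricted to the event that there is one, equals $u_i((1-s_n)T,\lambda)-u_i((1-s_n)T,\lambda(1-\zeta))$. Apply Lemma \ref{lem:entrance}. Convergence of power series with non-negative coefficients implies convergence of their coefficients.

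For $j<n$, give the empty tree the value $g=1$, and let $z_i=1-\E_i[g(\mathfrak t_{j+1})]$. The branching property gives
\[
\sum_{\bt}\P_i(\mathfrak t_j=\bt)\prod_{\bt'}g(\bt')=u_i((1-s_j)T,\lambda)-U_{(s_{j+1}-s_j)T}(z)_i.
\]
We have $z\le q((1-s_{j+1})T)$. By induction, $T^{\theta_K}\hp_K\cdot z$ converges to the argument of $\Phi$ in \eqref{rec2}. The types in $\cS_K$ do not contribute, by Lemma \ref{lem:shape}. Now apply Lemmas \ref{lem:entrance} and \ref{lem:bulk}, and compare coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The function $G_\rho$ is the limit of $T^\theta\E[1-e^{-yZ_T/T^\rho}]/\varphi_O(o)$, and it is bounded by $C_O$. By the continuity theorem for Laplace transforms,
\begin{equation}\label{levy}
G_\rho(y)=G_\rho(0+)+\int_{(0,\infty)}(1-e^{-yv})\,\mathcal P_\rho(\ud v),
\end{equation}
where $\mathcal P_\rho/C_O$ is the vague limit on $(0,\infty)$ of the law of $Z_T/T^\rho$ given survival.

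Let $\rho>\rho'$ be consecutive elements of $\mathcal R$. If $y_T\to\infty$ slowly enough, then the choices $\lambda=y_TT^{-\rho}$ and $\lambda=y_T^{-1}T^{-\rho'}$ give the limits $G_\rho(\infty)$ and $G_{\rho'}(0+)$. They also give the same vector $\chi$, so these limits agree by Lemma \ref{lem:entrance}. In the same way $G_\rho(0+)=0$ for the largest $\rho$, where $\chi=0$, and $G_\rho(\infty)=C_O$ for the smallest, where $\chi=\infty$. Summing,
\begin{equation}\label{mass}
\sum_{\rho\in\mathcal R}\mathcal P_\rho\big((0,\infty)\big)=C_O.
\end{equation}
This proves (b). With \eqref{kolm}, it also proves (a).

For (c), let $\boldsymbol\beta$ be a sequence of $n$ partitions of $\{1,\ldots,k\}$. Let $P_T(\boldsymbol\beta)$ be the probability that $Z_T\ge k$ and that the sample induces $\boldsymbol\beta$ at times $s_1T,\ldots,s_nT$. Let $P_{T,\lambda}(\boldsymbol\beta)$ be the probability that exactly $k$ particles are marked and that, labelled at random, they induce $\boldsymbol\beta$. Given the tree and the number of marks, the marked set is uniform. Since $k\binom Zk\int_0^1\lambda^{k-1}(1-\lambda)^{Z-k}\ud\lambda=1$ for $Z\ge k$, we have
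\begin{equation}\label{mix}
P_T(\boldsymbol\beta)=k\int_0^1P_{T,\lambda}(\boldsymbol\beta)\,\frac{\ud\lambda}\lambda.
\end{equation}

By Lemma \ref{lem:tree}, $T^\theta P_{T,yT^{-\rho}}(\boldsymbol\beta)/\varphi_O(o)$ converges to a limit $P^{\rho,y}(\boldsymbol\beta)$. This limit is the sum, over trees $\bt$ with $k$ leaves, of $\Lambda_O^0(\bt)$ times the fraction of labellings of $\bt$ that give $\boldsymbol\beta$. Apply Fatou's lemma to \eqref{mix} on the windows $[\epsilon T^{-\rho},\epsilon^{-1}T^{-\rho}]$, which are disjoint for large $T$, and let $\epsilon\to0$. We find that $\liminf P_T(\boldsymbol\beta)/\P(Z_T\ge k)$ is at least
\begin{equation}\label{limitlaw}
\frac k{C_O}\sum_{\rho\in\mathcal R}\int_0^\infty P^{\rho,y}(\boldsymbol\beta)\,\frac{\ud y}y.
\end{equation}

The sum of $P^{\rho,y}(\boldsymbol\beta)$ over $\boldsymbol\beta$ is the coefficient of $\zeta^k$ in $G_\rho(y)-G_\rho(y(1-\zeta))$. By \eqref{levy}, it equals $\int e^{-yv}(yv)^k\,\mathcal P_\rho(\ud v)/k!$. Integrating this against $k\,\ud y/y$ gives the total mass of $\mathcal P_\rho$. By \eqref{mass}, the numbers \eqref{limitlaw} therefore add up to one, and so each lower bound is a limit.

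This gives convergence of the joint distribution function of $(\tau_{ll'}/T)$ at arbitrary times in $(0,1)$, which implies convergence in distribution. The limit is built from $\alpha_K,c_K,d_K,\mu_{KK'}$ only. \qed

\section{The limiting trees}\label{sec:limits}

We use the Sibuya law of index $a\in(0,1]$. It has generating function $1-(1-\zeta)^a$ and gives mass $a(1-a)_{g-1}/g!$ to each integer $g\ge1$.

\subsection{Proof of Theorem \ref{thm:B}}

The class $K_*$ has no essential outgoing edge, since following such edges would lead to a second slow class. All other classes reached from $O$ along essential edges are fast. By induction in \eqref{system}, each of them has $x_K$ equal to a constant times $x_{K_*}^{\theta_K/\gamma}$. Hence $x_O$ depends on $\chi$ only through $\chi_{K_*}$, and only $\rho=\rho_*$ contributes to \eqref{limitlaw}.

Multiply $x_{K_*}$ by a constant, so that it solves $x'=-\gamma x^\alpha$. Then
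\begin{equation}\label{onedim}
x(s)=\Phi_s(\xi)=(s+\xi^{1-\alpha})^{-\gamma},\qquad\xi=(C'y)^\sigma,\qquad x_O(s)/C_O=x(s)^\eta,
\end{equation}
where $\Phi$ now denotes the one-dimensional flow. This gives the Laplace transform in the theorem. Put
\[
w=\frac1{1+\xi^{1-\alpha}},\qquad v(t)=x(1-t)=\Big(\frac w{1-wt}\Big)^\gamma,\qquad\text{so that}\qquad\frac{\ud y}y=\frac{\gamma\,\ud w}{\sigma\,w(1-w)}.
\]

We now read off \eqref{rec1} and \eqref{rec2}. They say that $\Lambda^0_O/C_O$ is $v(0)^\eta=w^\theta$ times the law, observed at the times $s_j$, of the following tree. The root has a Sibuya$(\eta)$ number of children at time $0$. These evolve as an inhomogeneous Galton-Watson process, whose generating function from time $t$ to time $t'$ is
\[
\zeta\longmapsto1-\Phi_{t'-t}\big((1-\zeta)v(t')\big)/v(t).
\]
Each particle at time $1$ is then replaced by a Sibuya$(\sigma)$ number of leaves.

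The coefficient of $\zeta$ shows that a particle does not branch during $[t,t']$ with probability $(1-wt')/(1-wt)$. Differentiating at $t'=t$ shows that it splits into $g\ge2$ particles at rate
\[
\frac{\alpha(2-\alpha)_{g-2}}{g!}\,v(t)^{\alpha-1}=\frac{\alpha(2-\alpha)_{g-2}}{g!}\cdot\frac w{1-wt}.
\]

Label the $k$ leaves at random. A given labelled tree then gains a factor $1/k!$, and a factor $g!$ for each vertex with $g$ children. Multiplying the probabilities of not branching along all edges gives $(1-w)^b\prod_i(1-wt_i)^{1-g_i}$. So the data in Theorem \ref{thm:B} have weight
\[
\frac{w^\theta(1-w)^b}{k!}\;\eta(1-\eta)_{g_0-1}\prod_{i=1}^m\frac{\alpha(2-\alpha)_{g_i-2}\,w}{(1-wt_i)^{g_i}}\prod_{j=1}^b\sigma(1-\sigma)_{n_j-1}.
\]
Integrating against $k\,\ud y/y$ and using $\eta\gamma=\theta$ gives \eqref{density}. \qed

\subsection{Proof of Theorem \ref{thm:C}}

(a) If essential edges lead from $O=K_0$ through $K_1,K_2,\ldots$ to a slow class $K_n$, then $\theta=\gamma_{K_n}/\prod_{j<n}\alpha_{K_j}$. At least one slow class can be reached in this way. If two can be reached, we obtain an equality between two rational functions of the indices. These functions differ, because they have different poles at $\alpha_K=1$. There are finitely many such equalities.

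(b) Take a chain of types. Let type $j$ have a number of children of its own type with generating function $s+(1-s)^{\alpha_j}/\alpha_j$, and one child of the next type if there is one. Start with a type $K_*$ of index $\alpha$.

If $\sigma<1$, place $n$ types after $K_*$, with $\gamma_1>\gamma+1$ and $\gamma_{j+1}>\gamma_j+1$. They are all slow, as is $K_*$, and \eqref{path} gives $\gamma/\rho_*=\prod_{j=1}^n(1-1/\gamma_j)$. This product takes every value in $(\gamma/(\gamma+n),1)$, so it can be made equal to $\sigma$ when $n$ is large.

If $\eta<1$, place $n'$ types of index $\eta^{-1/n'}$ before $K_*$. For large $n'$ they are all fast, and then $\theta=\eta\gamma$. Condition \eqref{H2} holds in every case.

(c) For $k=2$, formula \eqref{density} gives the split time an atom $1-\sigma$ at $1$, an atom $\sigma(1-\eta)/(1+\theta)$ at $0$, and the density
\[
\sigma\theta\alpha\int_0^1(1-w)w^\theta(1-wt)^{-2}\,\ud w,\qquad0<t<1.
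\]
The logarithmic derivative of this density at $t=0$ is $2(\theta+1)/(\theta+3)$. So the law determines $\sigma$ and $\theta$, then $\eta$, and finally $\alpha=1+\eta/\theta$. \qed

\subsection{Proof of Theorem \ref{thm:D}}

Let $\lambda=yT^{-\rho_*}$, and let $p_j$ be the part of $p$ that starts at $K_j$. For $j_{l-1}<j\le j_l$, the proof of Lemma \ref{lem:M} shows that $M_{p_j}$ is non-decreasing up to a time of order $S_l$ and equals $t^{-\vartheta_j}$ afterwards. Writing $\vartheta^{(l)}=\vartheta_{j_{l-1}+1}$, we have
\begin{equation}\label{Sl}
S_l^{1-\vartheta^{(l)}}=S_{l-1}^{-\gamma_{l-1}}.
\end{equation}

\emph{Step 1: other paths are negligible.} Let $p'\ne p_{j+1}$ be a path that starts at a child of $K_j$. We claim that, by a margin of a power of $T$,
\begin{equation}\label{off}
M_{p'}(S_l,\lambda)\ll S_l^{-\vartheta_{j+1}}\ \text{ if }j_{l-1}<j<j_l,\qquad\sup_{1\le t\le S_l}tM_{p'}(t,\lambda)\ll S_l^{-\gamma_l}\ \text{ if }j=j_l.
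\end{equation}
Suppose not. By \eqref{M2}, the path $(K_j,p')$ then has $M\ge c'S_l^{-\vartheta_j}$ at time $S_l$. Prepend $K_{j-1},\ldots,K_0$ in turn. By \eqref{M2} and \eqref{Sl}, the corresponding bound persists at each step, passing from time $S_l$ to time $S_{l-1}$ at the class $Q_{l-1}$. We end with a path $p''\ne p$ from $K_*$ for which $M_{p''}(T,\lambda)\ge c'T^{-\gamma}$. This forces $\rho(p'')\ge\rho_*$, contrary to \eqref{H3}.

\emph{Step 2: passing from one scale to the next.} Let $1\le l\le h$. Suppose that $z\le u(t_l,\lambda)$ and $S_l^{\gamma_l}\hp_{Q_l}\cdot z\to\xi$. We claim that
\begin{equation}\label{step}
S_{l-1}^{\gamma_{l-1}}\,\hp_{Q_{l-1}}\cdot U_{t_{l-1}-t_l}(z)\longrightarrow C_l\,\xi^{\sigma_l},
\end{equation}
for a constant $C_l>0$.

The restarted solution lies below $u(t_l+\cdot,\lambda)$, so Lemma \ref{lem:order} bounds all its sources. By \eqref{off}, and because $t_l\gg S_{l+1}$, the source of $Q_l$ contributes $o(S_l^{-\gamma_l})$ up to times of order $S_l$. By \eqref{restart} and Lemma \ref{lem:limits}(iii), $S_l^{\gamma_l}a_{Q_l}(sS_l)$ converges to the solution $x(s;\xi)$ of $x'=-c_{Q_l}x^{\alpha_{Q_l}}$ with $x(0)=\xi$.

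Next apply Lemma \ref{lem:limits}(i) and \eqref{off} to the classes between $Q_{l-1}$ and $Q_l$. This gives
\[
S_l^{\vartheta^{(l)}}f_{Q_{l-1}}(sS_l)\longrightarrow C\,x(s;\xi)^{\vartheta^{(l)}/\gamma_l}.
\]
By \eqref{off} and the shape of $M_{p_j}$, the integral of this source up to time $t_{l-1}$ is concentrated on the scale $S_l$. The starting value of $a_{Q_{l-1}}$ is negligible in comparison, because $t_l\ll S_l$. Since $x(s;\xi)=\xi\,x(\xi^{1/\gamma_l}s;1)$, we have
\[
\int_0^\infty x(s;\xi)^{\vartheta^{(l)}/\gamma_l}\,\ud s=C\xi^{(\vartheta^{(l)}-1)/\gamma_l}=C\xi^{\sigma_l}.
\]
Finally, $t_{l-1}\ll S_{l-1}$, so Lemma \ref{lem:limits}(ii) and \eqref{Sl} give \eqref{step}.

At the first scale, Lemma \ref{lem:limits}(ii) gives $S_h^{\gamma_h}\hp_{Q_h}\cdot u(t_h,\lambda)\to d_{Q_h}y$. At the last scale, the argument just used for $Q_l$ applies to $Q_0=K_*$. Treating the fast classes upstream of $K_*$ as in Lemma \ref{lem:entrance}, we find that the flow from $t_0$ to $T$ converges to the map $\xi\mapsto\Phi_1(\xi)^\eta$ of \eqref{onedim}, up to constant factors.

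\emph{Step 3: sampling.} Repeat the proof of Lemma \ref{lem:tree} at the times $T-t_l$, using \eqref{step} in place of Lemma \ref{lem:bulk}. In the limit, each lineage at time $T-t_{l-1}$ has a Sibuya$(\sigma_l)$ number of descendant lineages at time $T-t_l$, and each lineage at time $T-t_h$ carries one mark. The normalised weight of having $b$ lineages at time $T-t_0$ is $\xi^b|\partial_\xi^b\Phi_1(\xi)^\eta|/b!$, where $\xi=(C'y)^\sigma$. As in the proof of Theorem \ref{thm:A}, we have $\int_0^\infty\xi^{b-1}|\partial_\xi^b\Phi_1(\xi)^\eta|\,\ud\xi=(b-1)!$.

Consider nested partitions with $b_l$ blocks at time $T-t_l$, so that $b_h=k$. Suppose the blocks at time $T-t_{l-1}$ break into $n_{l,1},n_{l,2},\ldots$ blocks at time $T-t_l$. Integrating against $k\,\ud y/y$ gives them the weight
\[
\frac{(b_0-1)!}{\sigma\,(k-1)!}\prod_{l=1}^h\prod_{j=1}^{b_{l-1}}\sigma_l(1-\sigma_l)_{n_{l,j}-1}
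=\prod_{l=1}^h\frac{\sigma_l^{b_{l-1}-1}(b_{l-1}-1)!}{(b_l-1)!}\prod_{j=1}^{b_{l-1}}(1-\sigma_l)_{n_{l,j}-1}.
\]
This is a product of the transition probabilities \eqref{PD}. The weights add up to one, so Fatou's lemma in \eqref{mix} again gives convergence.

\emph{Step 4: genericity.} The equation $\vartheta_{j+1}=\gamma_{K_j}+1$ is non-trivial, since its left side does not involve $\alpha_{K_j}$. For any path from $K_*$ and any choice of the positions $j_l$,
\[
\frac\gamma{\rho(p)}=\prod_{l=1}^h\Big(\prod_{j_{l-1}<j<j_l}\alpha_{K_j}^{-1}-(\alpha_{Q_l}-1)\Big).
\]
This rational function depends on the index of every class of the path after $K_*$, and on no other index. Distinct paths in an acyclic graph visit different sets of classes, so they give different functions. Hence \eqref{H3} can fail only on finitely many algebraic hypersurfaces. \qed

\subsection{An example without (H2)}\label{sec:res}

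Take two types $1\to2$, with $\alpha_1=2$, $\alpha_2=3/2$, $c_1=1$, $c_2=2$ and $\varphi_1(1)=\varphi_2(2)=1$. Write the mutation rate as $\mu_{12}=a(a-1)$, with $a>1$. Both classes are slow, the edge is essential, $\theta=1$ and $\mathcal R=\{2\}$.

Here $x_2(s)=(s+y^{-1/2})^{-2}$. The proof of Lemma \ref{lem:exact} shows that all of $B_1$ is collected on the scale $T$, so $x_1(0+)=0$. The Riccati equation $x_1'=-x_1^2+a(a-1)x_2$ is solved by the logarithmic derivative of
\[
(a-1)(1+s\sqrt y)^a+a(1+s\sqrt y)^{1-a}.
\]
Therefore $\P(Z_T>0)\sim a/T$ and, with $z=1+\sqrt y$,
\[
\E\big[1-e^{-yZ_T/T^2}\,\big|\,Z_T>0\big]\longrightarrow\frac{(a-1)(z-1)(z^{2a-1}-1)}{z\big((a-1)z^{2a-1}+a\big)}.
\]
Thus, without \eqref{H2}, the shape of the limit law can vary continuously with the mutation rate. Theorem \ref{thm:A} still gives the limiting genealogy, through \eqref{rec1}, \eqref{rec2} and \eqref{limitlaw}.

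\end{document}
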